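\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Exam}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{ex}{\begin{Exam}\rm}{\end{Exam}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sub}{\subseteq}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
{\Large\bf Products of Rank One Subgroups and\\[2mm]
Unitary Forms of Kac-Moody Groups}\vspace{4mm}
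\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
Gl\"ockner, Gramlich and Hartnick showed that the unitary form of a
complex Kac-Moody group is the colimit of its fundamental subgroups of
ranks one and two, as an abstract group, as a Hausdorff group and as a
$k_\omega$-group. We give a short proof without buildings or normal
forms. Its algebraic and topological parts both rest on one identity
for products of rank one subgroups, which comes from the Gram--Schmidt
process in~$\C^2$. We also give a short proof of their Phan-type
theorem in a corrected form. An example shows that the word
``central'' in that theorem cannot be retained for all non-spherical
diagrams.
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{{\em Classification\/}: 22A05 (main); 20E06, 20G44, 22C05, 54D50\\
\hspace*{6mm}{\em Keywords\/}: Kac-Moody group, unitary form, amalgam,
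colimit, $k_\omega$-group, Phan system}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{center}
{\bf\Large Introduction}
\end{center}
Let $G$ be the complex Kac-Moody group of a symmetrizable generalized
Cartan matrix~$A$, and let $K$ be its unitary form, topologized as a
subgroup of~$G$ with the Kac-Peterson topology. Each node~$i$ of the
Dynkin diagram contributes a subgroup $K_i\cong\SU_2(\C)$ of~$K$, and
each pair of nodes a subgroup $K_{ij}=\langle K_i,K_j\rangle$. For
two-spherical~$A$, Gl\"ockner, Gramlich and Hartnick
\cite[Theorem~6.12]{GGH} proved that these subgroups determine~$K$
together with its topology: $K$ is their colimit among abstract groups,
among Hausdorff groups and among $k_\omega$-groups.\footnote{Numbers
and statements quoted from \cite{GGH} refer to the arXiv version.}
We reprove this theorem in full (Theorem~\ref{main}), using none of
the results of~\cite{GGH}. Two-sphericity serves only to make the
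groups~$K_{ij}$ compact.\\[3mm]
{\bf Earlier proofs.}
The statement about abstract groups is due to Borovoi~\cite{Bor} for
compact Lie groups and to Kac and Peterson~\cite{KP85} in general.
Borovoi computes with reduced words, and Kac and Peterson describe the
intersections of~$K$ with the Bruhat cells explicitly. The later proofs
in \cite{Gra}, \cite{GGH} and \cite{DGH} combine the Iwasawa
decomposition, the simple connectedness of buildings, Tits' Lemma and
a further lemma which removes the torus from the amalgam. For the
topological statement, \cite{GGH} studies direct limits of
$k_\omega$-spaces, proves that the compact involution is continuous,
and compares two filtrations of~$K$ by means of the Bruhat order and
\cite[Proposition~5.1]{KP85}. See \cite[\S7.3]{HKM} for an adaptation
to split groups over local fields.\\[3mm]
{\bf One identity.}
Let $P_1,\ldots,P_n$ be the standard parabolic subgroups of rank one.
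If every index occurs among $i_1,\ldots,i_r$, then
\[
K\cap P_{i_1}\cdots P_{i_r}\;=\;K_{i_1}\cdots K_{i_r}
\]
(Lemma~\ref{key}). The word need not be reduced. In rank two, the
identity gives a braid relation between the \emph{sets} $K_i$
and~$K_j$. This is enough to show that a shortest word representing an
element of the colimit is reduced, and the abstract theorem follows at
once. For the words $(1,\ldots,n,\ldots,1,\ldots,n)$, the identity
computes the intersections of~$K$ with a sequence of compact sets
defining the topology of~$G$. This gives the topological theorem.

Thus none of the tools listed in the preceding paragraph has to be
quoted, and we never need coordinates on a cell or uniqueness of a
factorization. Besides the basic structure of~$G$, the only input is
Tits' solution of the word problem for Coxeter groups.

The individual ideas have precedents. The use of reduced words goes
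back to \cite{Bor} and \cite{KP85}, and Tits' solution of the word
problem also underlies the simple connectedness of buildings. The
computation in Lemma~\ref{key} is the usual reduction of the Iwasawa
decomposition to rank one (cf.\ \cite{KP85}, \cite{DGH}).
Proposition~\ref{topG} is known (cf.\ \cite[Theorem~6.3]{GGH}); we
prove it by the classical method of \cite{Grv} and \cite{MMO}, with
the separation argument of~\cite{GGH}. Our contribution is the
reduction of the whole theorem to the identity above.\\[3mm]
{\bf Weak Phan systems.}
The second main result of \cite{GGH} on unitary forms is
\cite[Theorem~6.13]{GGH}. It asserts that a Hausdorff group with a weak
Phan system over a tree becomes a \emph{central} quotient of~$K$ after
its topology is refined. In this generality the assertion is false
(Example~\ref{counter}). We prove it with ``central quotient'' replaced
by ``quotient whose kernel meets each $K_{ij}$ centrally'', and as
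stated for spherical diagrams (Theorem~\ref{phan}). The proof needs
neither Goldschmidt's Lemma, nor coverings of amalgams, nor the
description of the automorphisms of Kac-Moody groups. Its first step
is a form of the comparison of tori in \cite[Proposition~6.19]{GGH}.
Normalization along a tree is familiar from finite Phan theory
(see~\cite{BHS}).

\section{Notation and terminology}\label{secnot}
A Hausdorff space is a \emph{$k_\omega$-space} if it is the union of an
ascending sequence of compact subsets such that a set is closed
whenever it meets each of them in a closed set. We call such a sequence
a \emph{$k_\omega$-sequence}. A \emph{$k_\omega$-group} is a topological
group which is a $k_\omega$-space. We repeatedly use that a continuous
map from a compact space onto a Hausdorff space is a quotient
map.\\[3mm]
{\bf Coxeter groups.}
Throughout, $A=(a_{ij})$ is a symmetrizable generalized Cartan matrix
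of size~$n$. Its Weyl group~$W$ has Coxeter generators
$s_1,\ldots,s_n$, and $m_{ij}$ is the order of $s_is_j$. The matrix is
\emph{two-spherical} if all $m_{ij}$ are finite, and \emph{spherical}
if $W$ is finite. A word $(i_1,\ldots,i_r)$ is \emph{reduced} if
$s_{i_1}\cdots s_{i_r}$ has length~$r$. A \emph{braid move} replaces
a block $(i,j,i,\ldots)$ of $m_{ij}<\infty$ consecutive letters, where
$i\neq j$, by the block $(j,i,j,\ldots)$ of the same length. We use
Tits' theorem (\cite{Tits}; see also \cite[Theorem~2.33]{AB}):
\begin{itemize}
\item[(W)] A word which is not reduced can be transformed by braid
moves into a word with two equal adjacent letters.
\end{itemize}
{\bf Complex Kac-Moody groups.}
Let $G=G(A)$ be the group attached in \cite{KP83} to the integrable
modules of the derived Kac-Moody algebra $\mathfrak g'(A)$. Each real
root~$\alpha$ gives an embedding $\phi_\alpha\colon\SL_2(\C)\to G$. For
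the $i$-th simple root we write~$\phi_i$, and we put
$G_i:=\phi_i(\SL_2(\C))$. Let $B$ be the standard positive Borel
subgroup, $H$ the standard torus and $\theta$ the compact involution.
The \emph{unitary form} is $K:=\{g\in G\colon\theta(g)=g\}$.
We use the following standard facts (see \cite{KP83}, \cite{KP85}
and \cite{Kum}).
\begin{itemize}
\item[(G1)] The $G_i$ generate~$G$. Up to a continuous automorphism of
$\SL_2(\C)$, each $\phi_\alpha$ is conjugate to some~$\phi_i$. The
group~$G$ acts on every integrable module~$V$, and only $1$ acts
trivially on all of them. For each~$i$, every finite-dimensional
subspace of~$V$ lies in a finite-dimensional rational $G_i$-submodule.
\item[(G2)] Put $h_j(z):=\phi_j(\diag(z,z^{-1}))$. Then $H$ is the
direct product of the groups $h_j(\C^\times)$, and
\[
h_j(z)\,\phi_i\begin{pmatrix}a&b\\c&d\end{pmatrix}h_j(z)^{-1}
=\phi_i\begin{pmatrix}a&z^{a_{ji}}b\\z^{-a_{ji}}c&d\end{pmatrix}.
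\]
\item[(G3)] $B$ belongs to a Tits system with Weyl group~$W$. In
particular, $B$ is its own normalizer, $G$ is the disjoint union of the
cells $BwB$, and $Bs_iBwB\sub BwB\cup Bs_iwB$. For a reduced word with
product~$w$, we have $BwB=Bs_{i_1}B\cdots Bs_{i_r}B$. The map $\phi_i$
sends upper triangular matrices into~$B$ and all other matrices into
$Bs_iB$. The subgroup $P_i:=B\cup Bs_iB$ equals $G_iB$.
\item[(G4)] We have $\theta(\phi_i(x))=\phi_i((x^*)^{-1})$, where $x^*$
is the conjugate transpose, and $B\cap\theta(B)=H$.
\item[(G5)] If the $s_j$ with $j\in J$ generate a finite group, then
the $G_j$ with $j\in J$ generate a copy of $G(A_J)$, with the same
maps~$\phi_j$. Here $A_J:=(a_{ij})_{i,j\in J}$. This is the simply
connected complex semisimple Lie group of type~$A_J$, and its unitary
form is its simply connected compact real form.
\end{itemize}
The \emph{Kac-Peterson topology} $\tau_{KP}$ is the finest group
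topology on~$G$ for which all $\phi_\alpha$ are continuous. By (G1), it
suffices to require this of $\phi_1,\ldots,\phi_n$. Subgroups of~$G$
carry the induced topology.\\[3mm]
{\bf The amalgam.}
We put
\[
K_i:=\phi_i(\SU_2(\C)),\quad K_{ij}:=\langle K_i,K_j\rangle,\quad
T_i:=\{h_i(z)\colon |z|=1\},\quad T:=T_1\cdots T_n.
\]
By (G2), $T$ is the direct product of the~$T_i$ and normalizes
each~$K_i$. Let $\delta$ be the diagram formed by the groups $K_i$ and
$K_{ij}=K_{ji}$ $(i\neq j)$ and the inclusions
$K_i\to K_{ij}$.\footnote{Any other system of fundamental roots arises
from the standard one by an element of~$W$ and sign changes on
components \cite[Proposition~5.9]{Kac}. Its diagram is therefore
conjugate to~$\delta$ in~$K$.}
A \emph{cone} over~$\delta$ is a family of morphisms $f_i\colon K_i\to L$
and $f_{ij}\colon K_{ij}\to L$ with $f_{ij}|_{K_i}=f_i$. Thus $K$, with
the inclusion maps, is a \emph{colimit} of~$\delta$ if every cone
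extends to a unique morphism $K\to L$.

\section{Products of rank one subgroups}\label{secprod}
In this section we prove the identity from the introduction and
specialize it in two ways.
\begin{la}\label{key}
If each of $1,\ldots,n$ occurs in the word $(i_1,\ldots,i_r)$, then
\[
P_{i_1}\cdots P_{i_r}=K_{i_1}\cdots K_{i_r}B
\qquad\mbox{and}\qquad
K\cap P_{i_1}\cdots P_{i_r}=K_{i_1}\cdots K_{i_r}.
\]
\end{la}
\begin{proof}
By Gram--Schmidt, every element of $\SL_2(\C)$ is a product of a matrix
in $\SU_2(\C)$ and an upper triangular matrix. Hence $P_i=K_iB$ and
$P_iP_j=K_iBP_j=K_iP_j$, which gives the first formula. By (G4) and
(G2), we have $K\cap B=K\cap H=T$. Therefore
\[
K\cap P_{i_1}\cdots P_{i_r}=K_{i_1}\cdots K_{i_r}T_1\cdots T_n.
\]
Each $T_j$ normalizes all factors, so it can be moved next to an
occurrence of~$K_j$, which absorbs it.
\end{proof}
From now on, let $P:=P_1\cdots P_n$ and $D:=K_1\cdots K_n$. Powers of
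these sets are formed with the group multiplication.
\begin{cor}\label{braid}
\begin{itemize}
\item[\rm(a)] $K\cap P^r=D^r$ for all $r\geq1$, and $K=\bigcup_r D^r$.
\item[\rm(b)] If $i\neq j$ and $m_{ij}<\infty$, then $K_{ij}$ is the
unitary form of $G(A_{\{i,j\}})$, and
\[
K_iK_jK_i\cdots\;=\;K_{ij}\;=\;K_jK_iK_j\cdots
\qquad(m_{ij}\mbox{ factors in each product}).
\]
\end{itemize}
\end{cor}
\begin{proof}
(a) follows from the lemma, since $G=\bigcup_rP^r$ by (G1).

(b) By (G5), we may assume that $n=2$. Every element of the dihedral
group~$W$ has a reduced word which is a subword of the word
$(i,j,i,\ldots)$ of length~$m_{ij}$. Thus $G=P_iP_jP_i\cdots$ by (G3),
and $K=K_iK_jK_i\cdots$ by the lemma. In particular, $K=K_{ij}$. The
same holds with $i$ and $j$ interchanged.
\end{proof}

\section{The Kac-Peterson topology}\label{sectop}
We now describe the topologies of $G$ and~$K$ by compact sets. Let
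$C_i\sub G_i$ be the image under~$\phi_i$ of the matrices of operator
norm at most~$2$. In the Lie group~$G_i$, this is a compact symmetric
identity neighbourhood which contains~$K_i$. It generates~$G_i$, as
$G_i$ is connected. With $C:=C_1\cdots C_n$, we thus have
$G=\bigcup_rC^r$.
\begin{prop}\label{topG}
$(G,\tau_{KP})$ is a $k_\omega$-group with $k_\omega$-sequence
$(C^r)_{r\geq1}$.
\end{prop}
\begin{proof}
Let $p_r\colon(C_1\times\cdots\times C_n)^r\to G$ be the product map.
Its domain is compact and its image is~$C^r$. Call $O\sub G$ open if
every $p_r^{-1}(O)$ is open. We show that this topology~$\tau$ has the
stated properties and equals~$\tau_{KP}$.

Let $V$ be an integrable module, $v\in V$, and $\xi$ a linear form
on~$V$. By (G1) and induction on~$l$, the map
\[
G_{i_1}\times\cdots\times G_{i_l}\to V,\qquad
(g_1,\ldots,g_l)\mapsto g_1\cdots g_lv
\]
takes values in a finite-dimensional subspace and is polynomial. Hence
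the functions $g\mapsto\xi(gv)$ are $\tau$-continuous. They separate
points, so $\tau$ is Hausdorff. Each $p_r$ is therefore a quotient map
onto~$C^r$, and $(C^r)$ is a $k_\omega$-sequence for~$\tau$.

After inserting factors~$1$, any product map
$C_{i_1}\times\cdots\times C_{i_l}\to G$ is a restriction of some~$p_r$,
and so is continuous. It follows that inversion is continuous. Since
$p_r\times p_r$ is a quotient map onto $C^r\times C^r$, multiplication
is continuous on each $C^r\times C^r$. Now let $O$ be open and
$xy\in O$, where $x,y\in C^q$. Put $E_q:=\{x\}$ and $F_q:=\{y\}$.
For $r>q$, the tube lemma in the compact Hausdorff space
$C^r\times C^r$ provides, recursively, compact neighbourhoods $E_r$ of
$E_{r-1}$ and $F_r$ of $F_{r-1}$ in~$C^r$ with $E_rF_r\sub O$. The set
$E:=\bigcup_rE_r$ is the ascending union of the interiors of the $E_r$
relative to~$C^r$. So it meets every $C^s$ in a relatively open set,
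and is open. Likewise $F:=\bigcup_rF_r$ is open, and $EF\sub O$. Thus
$\tau$ is a group topology.

The homomorphisms $\phi_i$ are $\tau$-continuous near~$1$, hence
everywhere. Conversely, a group topology for which the $\phi_i$ are
continuous makes all $p_r$ continuous, and is coarser than~$\tau$.
Hence $\tau=\tau_{KP}$.
\end{proof}
\begin{prop}\label{topK}
$K$ is a $k_\omega$-group with $k_\omega$-sequence $(D^r)_{r\geq1}$.
A homomorphism $f$ from~$K$ to a topological group is continuous if it
is continuous on each~$K_i$.
\end{prop}
\begin{proof}
The product map $(K_1\times\cdots\times K_n)^r\to D^r$ is a continuous
surjection from a compact space. So $D^r$ is compact and the map is a
quotient map. Since $D\sub C\sub P$, Corollary~\ref{braid}\,(a) gives
\[
K\cap C^r=D^r.
\]
If $Y\sub K$ meets each $D^r$ in a closed set, then
$Y\cap C^r=Y\cap D^r$ is compact for all~$r$, whence $Y$ is closed
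in~$G$ by Proposition~\ref{topG}. This proves the first assertion. If
$f$ is continuous on each~$K_i$, then its composition with the above
quotient map is continuous. So $f$ is continuous on each~$D^r$, and
hence on~$K$.
\end{proof}
\begin{rem}\label{lie}
If $m_{ij}<\infty$, then the topology of~$K_{ij}$ is its compact Lie
group topology. Indeed, by Corollary~\ref{braid}\,(b), both are the
quotient topology for the product map from
$K_i\times K_j\times K_i\times\cdots$. The same reasoning applies
to~$K_i$. It also applies to~$K$ if $A$ is spherical, because then
$G=P^r$ and $K=D^r$ for large~$r$.
\end{rem}

\section{Unitary forms determined by rank two subgroups}\label{secmain}
The following theorem contains \cite[Theorem~6.12]{GGH}.
\begin{thm}\label{main}
Let $A$ be a symmetrizable generalized Cartan matrix of finite size.
The unitary form $K$ of $G(A)$, with the Kac-Peterson topology and the
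inclusion maps, is a colimit of~$\delta$
\begin{itemize}
\item[\rm(a)] in the category of abstract groups;
\item[\rm(b)] in the categories of topological groups and of Hausdorff
topological groups;
\item[\rm(c)] in the category of $k_\omega$-groups, if $A$ is
two-spherical.
\end{itemize}
\end{thm}
\begin{proof}
(a) Let $\wh K$ be the colimit of~$\delta$ among abstract groups and
$\pi\colon\wh K\to K$ the canonical homomorphism. It is surjective by
Corollary~\ref{braid}\,(a). Write $\wh K_i$ and $\wh T_i$ for the images
of $K_i$ and $T_i$ in~$\wh K$. Every relation which holds inside one
group~$K_{ij}$ also holds in~$\wh K$. So the $\wh K_i$ generate~$\wh K$
and satisfy the braid relations of Corollary~\ref{braid}\,(b), and
$\wh T:=\wh T_1\cdots\wh T_n$ is an abelian subgroup normalizing
each~$\wh K_i$. As $T$ is the direct product of the~$T_i$, the map
$\pi$ is injective on~$\wh T$.

Let $g\in\ker\pi$, and choose a word of minimal length $r\geq0$ with
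\[
g\in\wh K_{i_1}\cdots\wh K_{i_r}\wh T.
\]
Braid moves do not change this set, and two equal adjacent letters
could be replaced by one. By (W), the word is therefore reduced. Put
$w:=s_{i_1}\cdots s_{i_r}$ and write $g=k_1\cdots k_rt$ with
$k_\nu\in\wh K_{i_\nu}$ and $t\in\wh T$. No $k_\nu$ lies in~$\wh T$,
for otherwise it could be moved to the right end, shortening the word.
A triangular unitary matrix is diagonal, so (G3) yields
$\pi(k_\nu)\in Bs_{i_\nu}B$ and
\[
1=\pi(g)\in Bs_{i_1}B\cdots Bs_{i_r}B=BwB.
\]
Hence $w=1$ and $r=0$. Thus $g\in\wh T$, and $g=1$.

(b), (c) By (a), a cone of continuous homomorphisms into a topological
group~$L$ extends to a unique homomorphism $K\to L$. By
Proposition~\ref{topK}, this extension is continuous and $K$ is a
$k_\omega$-group, in particular Hausdorff. If $A$ is two-spherical, the
groups in~$\delta$ are compact by Remark~\ref{lie}, so $\delta$ is a
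diagram of $k_\omega$-groups.
\end{proof}

\section{Groups with a weak Phan system}\label{secphan}
In this section, $A$ is two-spherical and $n\geq2$. (In rank one, the
Phan-type theorem merely repeats the definition.)
\begin{defn}\label{defphan}
A \emph{topological weak Phan system of type~$A$} in a Hausdorff
group~$L$ is a family of subgroups $L_1,\ldots,L_n$ generating~$L$ with
the following property. For each pair $\{i,j\}$ with $i\neq j$, there
is a continuous homomorphism $f_{ij}\colon K_{ij}\to L$ with central
kernel such that $f_{ij}(K_i)=L_i$ and $f_{ij}(K_j)=L_j$.
\end{defn}
This is \cite[Definition~6.10]{GGH}, with the long and short roots of
each standard pair matching the arrows of the diagram. Without this
convention, types $B_n$ and $C_n$ could not be told apart, and one
would first have to reverse the arrows which do not match. Note that
the $f_{ij}$ are not assumed to form a cone.
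\begin{thm}[Phan-type Theorem]\label{phan}
Suppose that the Dynkin diagram of~$A$ is a tree, and let $(L_i)$ be a
topological weak Phan system of type~$A$ in a Hausdorff group~$L$. Then
there is a continuous surjective homomorphism $f\colon K\to L$ with
$f(K_i)=L_i$, whose kernel~$N$ meets each $K_{ij}$ in a central subgroup
of~$K_{ij}$. The topology of~$L$ can be refined so that $L$ becomes a
$k_\omega$-group isomorphic to~$K/N$.

If $A$ is spherical, then no refinement is needed, and $L$ is a central
quotient of the simply connected compact semisimple Lie group of
type~$A$.
\end{thm}
\begin{proof}
Each $f_{ij}$ restricts to a covering homomorphism $K_i\to L_i$ of Lie
groups. As $K_i$ is simply connected, any two such coverings differ by
a continuous automorphism of~$K_i$. We modify the $f_{ij}$ so that they
form a cone.

\emph{Step 1. If $j$ and $k$ are distinct neighbours of~$i$, then
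$f_{ij}(T_i)=f_{ik}(T_i)$.}
By (G2) and $a_{ji}\neq0$, the circle $f_{ij}(T_j)\sub L_j$ acts on the
three-dimensional space $\Lie(L_i)$ as the group of all rotations about
the axis $\Lie(f_{ij}(T_i))$. The same holds with $k$ in place of~$j$.
In a tree, $j$ and $k$ are not adjacent, so $L_j$ and $L_k$ commute.
Each of the two rotation groups therefore preserves the axis of the
other. Since its own axis is the only line it preserves, the axes
coincide.

\emph{Step 2. Every continuous automorphism of $K_i$ preserving~$T_i$
extends to a continuous automorphism of~$K_{ij}$ preserving~$K_j$.}
These automorphisms of $\SU_2(\C)$ form a group $\mathrm O(2)$,
generated by conjugations with diagonal matrices and by complex
conjugation. The former extend as conjugations with elements of~$T_i$.
The latter extends as the Chevalley involution, which acts on both
$G_i$ and $G_j$ as the inverse transpose.

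\emph{Step 3.} List the edges of the tree so that each edge after the
first has exactly one vertex in common with the union of the earlier
ones. Let $\{i,j\}$ be such an edge and $\{i,k\}$ an earlier one. By
Step~1, we have $f_{ik}|_{K_i}=f_{ij}\circ a$ for a continuous
automorphism $a$ of~$K_i$ preserving~$T_i$. Extend $a$ by Step~2 and
replace $f_{ij}$ by $f_{ij}\circ a$, which still satisfies
Definition~\ref{defphan}. Once all edges have been treated in turn, the
maps belonging to the edges at~$i$ have a common restriction
$f_i\colon K_i\to L_i$. If $i$ and $j$ are not adjacent, then
$K_{ij}=K_i\times K_j$, and we replace $f_{ij}$ by
$(x,y)\mapsto f_i(x)f_j(y)$. This again changes $f_{ij}$ only by an
automorphism of~$K_{ij}$.

We now have a cone, and Theorem~\ref{main}\,(b) extends it to a
continuous homomorphism $f\colon K\to L$. It is surjective, and
$N\cap K_{ij}=\ker f_{ij}$ is central in~$K_{ij}$. The quotient topology
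on $L=K/N$ refines the given one, so it is Hausdorff, and the images of
the $D^r$ form a $k_\omega$-sequence for it.

If $A$ is spherical, then $K$ is the simply connected compact Lie group
of type~$A$ by (G5) and Remark~\ref{lie}. Hence $f$ is a quotient map
for the given topology. As the diagram is connected, $K$ is almost
simple, and its proper closed normal subgroup~$N$ is central.
\end{proof}
In \cite[Theorem~6.13]{GGH}, the quotient is claimed to be central for
every tree. An extended Dynkin diagram shows that this is not so. (For
the analogous configurations in finite groups, see~\cite{BY}.)
\begin{ex}\label{counter}
Let $L=\mathrm{Spin}(8)$, and let $L_1,\ldots,L_5$ be the subgroups
$\SU_2(\C)$ belonging to the roots
\[
e_1-e_2,\qquad e_2-e_3,\qquad e_3-e_4,\qquad e_3+e_4,\qquad -e_1-e_2.
\]
The first four roots are the simple roots, so the $L_i$ generate~$L$.
The second root forms a fundamental system of a subsystem $A_2$ with
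each of the others. Any two of the others form a fundamental system of
a subsystem $A_1\times A_1$. Thus $(L_i)$ is a topological weak Phan
system whose diagram is the tree~$\widetilde D_4$. Let $K$ be the
unitary form of this type. We claim that $L$ is not isomorphic to a
central quotient of~$K$, even as an abstract group.

Suppose that $h\colon K\to L$ is a surjective homomorphism with central
kernel~$N$. By van der Waerden's theorem \cite[Theorem~5.64]{HM},
homomorphisms from $\SU_2(\C)$ to compact Lie groups are continuous. So
$h$ is continuous, by Proposition~\ref{topK}. By Baire's theorem, one
of the compact sets $h(D^r)$ has an interior point, and finitely many
of its translates cover~$L$. Hence $K=D^sN$ for some~$s$.

Let $z\in N$. For a vector $v$ in an integrable module and a linear
form~$\xi$, the function $x\mapsto\xi(zxv-xzv)$ is polynomial on~$G_i$.
It vanishes on the Zariski dense subgroup~$K_i$, hence on~$G_i$. By
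(G1), $z$ is central in~$G$, so it normalizes~$B$ and lies in~$B$.
Since $G=KB$ by Lemma~\ref{key}, we obtain $G=D^sB=P^s$. By (G3), the
set $P^s$ is a union of finitely many Bruhat cells. This is impossible,
because the Weyl group of type~$\widetilde D_4$ is infinite.
\end{ex}

\end{document}
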